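\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cen}{cen}

\begin{document}

\title[Stability in Tomography]{Stability in the Tomography of Convex Bodies and Planar Model Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four suitable $X$-rays determine a planar convex body. We answer Gardner's question of how stable this determination is. H\"older stability holds if and only if the directions satisfy a Diophantine condition. For almost all sets of four directions, it holds with every exponent below $2/5$. Determining directions with algebraic cross ratios always give a logarithmic estimate. The estimates carry over to convex subsets of lattices and of cyclotomic model sets.
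\end{abstract}

\maketitle

\section{Introduction}

An \emph{$X$-ray} of a planar set records its length, or its number of points, on every line of a given direction. The basic questions about recovering a set from a few $X$-rays concern uniqueness, reconstruction and \emph{stability}. Baake \emph{et al.} (2006) raised them for \emph{cyclotomic model sets}, which describe planar layers of quasicrystals, and gave a reconstruction algorithm for two directions. Here we study stability.

Some knowledge of the specimen is needed, since the recovery of arbitrary lattice sets is highly unstable (Alpers \& Gritzmann, 2006). The classical assumption is convexity. Solving a problem of Hammer, Gardner \& McMullen (1980) characterized the finite sets of directions whose $X$-rays determine all convex bodies, and found that four directions can suffice. The discrete counterparts are due to Gardner \& Gritzmann (1997) for lattices and to Huck \& Spie\ss{} (2013) for model sets.

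These theorems require exact data. Vol\v{c}i\v{c} (1984) proved that a convex body depends continuously on a determining set of its $X$-rays, and Brunetti \& Daurat (2005) obtained a qualitative statement for lattice sets. Longinetti (1985) and Dulio \emph{et al.} (2008) bounded the distance between bodies with equal $X$-rays in terms of the number of directions. The question of an explicit stability estimate for a \emph{fixed} determining set of directions is Problem~1.5 of Gardner (2006); see also Gardner \& Kiderlen (2007), whose reconstruction algorithm is shown to converge, but without a rate. To our knowledge, no such estimate was known for any finite set of directions.

We give one for every determining set. Let $\delta$ be the area of the symmetric difference of two convex bodies in the unit disc, and let $\eps$ be the $L^1$-distance of their $X$-rays. The relation between $\delta$ and $\eps$ is governed by how well the cross ratios of the directions can be approximated by cross ratios of roots of unity. In particular,
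\[
\delta\le C\eps^{2/5-\kappa}\qquad(\kappa>0\text{ arbitrary})
\]
for almost all sets of four directions. No smoothness or curvature is assumed.

Two matters remain open, and both are arithmetic. The exponent $2/5$ is optimal if cross ratios of roots of unity are distributed as a counting heuristic predicts, which we do not prove. For fixed lattice or model set directions our estimate is logarithmic, and we show that H\"older stability is \emph{equivalent} to a case of the problem of small sums of roots of unity (Myerson, 1986).

From Gardner \& McMullen (1980) we take the idea of forming a polygon from centroids of pieces of the symmetric difference. The Fourier analysis of polygons goes back to Darboux (1878). With inexact data the pieces may split, merge or vanish, so they must first be grouped in a stable way. For this we use the level set form of total variation denoising (\emph{cf.} Chambolle, 2005) and an argument in the spirit of Crandall \& Tartar (1980). The exponent $2/5$ also needs a distortion estimate of Denjoy type, which we prove along random paths in $\Z^3$.

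Section~\ref{back} collects notation and tools, Section~\ref{main} states the problem and the results, and Section~\ref{proofs} contains the proofs.

\section{Geometric Background and Notation}\label{back}

\subsection{Convex Sets and Cross Ratios}

Let $U=\{u_1,\dots,u_m\}$, $m\ge4$, be a set of pairwise non-parallel unit vectors. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Constants depend only on $U$, and on the parameter $\kappa$ and the model set when these occur. Area and length are denoted by $|\cdot|$, and centroids by $\cen$. Put $\pi_u(x)=\det(u,x)$. The \emph{$X$-ray} of a measurable set $A$ in direction $u$ is the function $X_uA(t)=|A\cap\pi_u^{-1}(t)|$. Let $\mathcal K$ be the class of compact convex subsets of the unit disc.

\begin{lemma}\label{elem}
Let $A,B$ be subsets of the unit disc of positive area.
\begin{itemize}
\item[(a)] If $\pi_u(A\cup B)$ lies in an interval of length $v$, then
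$|\pi_u(\cen A-\cen B)|\le v\|X_uA-X_uB\|_1/|A|$.
\item[(b)] If $A$ lies on one side of a line, then $\cen A$ has distance at least $|A|/4$ from it. If a line separates $A$ from $B$, then, for distinct $u,u'\in U$,
\[|A|^2\lesssim\|X_uA-X_uB\|_1+\|X_{u'}A-X_{u'}B\|_1 .\]
\item[(c)] A convex arc $\Gamma$ whose tangent turns through the angle $\varphi$ satisfies $|\conv\Gamma|\le|\Gamma|^2\varphi$. Non-overlapping arcs $\Gamma_j$ of a convex curve satisfy $\sum_j|\conv\Gamma_j|^{1/3}\lesssim(\sum_j|\Gamma_j|)^{2/3}$.
\item[(d)] For $K\in\mathcal K$ and unit vectors $u,u'$, one has $\|X_uK-X_{u'}K\|_1\lesssim|u-u'|$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), the probability densities $X_uA/|A|$ and $X_uB/|B|$ have $L^1$-distance at most $2\|X_uA-X_uB\|_1/|A|$. The first claim of (b) holds because $X$-rays are bounded by $2$, and the second then follows from (a). In (c), the arc lies in a rectangle with sides $|\Gamma|$ and $|\Gamma|\varphi$; now apply H\"older's inequality. Finally, a rotation through the angle $\varphi$ changes $K$ by a set of area $O(\varphi)$, which gives (d).
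\end{proof}

\begin{definition}
Write $[kl]=\det(u_k,u_l)$, and let $\lambda_k=[13][2k]/([23][1k])$, $4\le k\le m$, be the \emph{cross ratios} of $U$. For $z\in\mathbb C^m$, put
\[
D(z)=\max_{4\le k\le m}\big|(z_1-z_3)(z_2-z_k)-\lambda_k(z_2-z_3)(z_1-z_k)\big| .
\]
For $N\ge m$, let $D_N$ be the minimum of $D(z)$ over all $m$-tuples of distinct $N$th roots of unity. We call $U$ \emph{determining} if $D_N>0$ for all $N$, and \emph{Diophantine} if $D_N\gtrsim N^{-\tau}$ for some $\tau$.
\end{definition}

The theorem of Gardner \& McMullen (1980) says that the $X$-rays in the directions of $U$ distinguish all convex bodies if and only if $U$ is determining. Any seven directions of $\Z^2$ are determining, and so are the four with slopes $0,1,2,5$ (Gardner \& Gritzmann, 1997).

\begin{lemma}\label{det}
If $A,B\in\mathbb C^2$ and $|z_1|=\dots=|z_m|=1$, then
$D(z)|A|\lesssim\max_k|\pi_{u_k}(A)-z_k\pi_{u_k}(B)|$.
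\end{lemma}

\begin{proof}
Consider the four linear forms in $(A,B)$ with indices $1,2,3,k$. By Laplace expansion and the identity $[12][3k]=[13][2k]-[1k][23]$, their determinant is $\pm[1k][23]$ times the $k$th expression in $D(z)$. Apply Cramer's rule.
\end{proof}

\subsection{Lattices and Model Sets}

\begin{lemma}\label{gon}
Let $\mathcal L\subset\R^4$ be a lattice of determinant $1$, let $B$ be a box centred at $0$, and let $\mu^*$ be the first minimum of the dual lattice with respect to the polar body of $B$. If $\mathcal L\cap B$ spans at least three dimensions, or if $\mu^*\ge1$, then
$\card(\mathcal L\cap B)\lesssim\operatorname{vol}(B)(1+1/\mu^*)$.
\end{lemma}

\begin{proof}
The successive minima $\mu_i$ of $B$ satisfy $\card(\mathcal L\cap B)\lesssim\prod_i\max(1,1/\mu_i)$ (Henk, 2002). Moreover, $\operatorname{vol}(B)\prod_i\mu_i\asymp1$ and $\mu_4\mu^*\lesssim1$ (Cassels, 1959, Chapter VIII). Under either hypothesis, $\mu_3\lesssim1$.
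\end{proof}

Let $n\ge3$, $\zeta_n=e^{2\pi i/n}$ and $\mathcal O_n=\Z[\zeta_n]$, and let $\phi$ be Euler's function. Choose one Galois automorphism $\sigma_j$ of $\mathbb Q(\zeta_n)$ from each complex conjugate pair, with $\sigma_1$ the identity, and put $x^\star=(\sigma_2x,\dots,\sigma_{\phi(n)/2}x)$. The points $(x,x^\star)$, $x\in\mathcal O_n$, form a lattice in $\R^{\phi(n)}$. A \emph{cyclotomic model set} $\varLambda$ is a translate of $\{x\in\mathcal O_n\mid x^\star\in W\}$. We assume that the window $W$ is bounded and convex, with non-empty interior. The cases $n=3,4$ give the triangular and square lattices. Non-zero elements of $\mathcal O_n$ define the \emph{$\mathcal O_n$-directions}. A finite set $F\subset\varLambda$ is \emph{convex} if $F=\varLambda\cap\conv F$.

\begin{lemma}\label{squares}
There is a $\varrho>0$ such that every square $S$ of side $b\ge1$ contains $\varrho b^2+O(b^{2-2/\phi(n)})$ points of $\varLambda$.
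\end{lemma}

\begin{proof}
We have to count lattice points in a translate of $S\times W$. Put $d=b^{2/\phi(n)}$. By Dirichlet's unit theorem, there is a unit $\eta$ with $|\eta|\asymp d/b$ and $|\sigma_j\eta|\asymp d$ for $j\ge2$. Multiplication by $\eta$ preserves the lattice and volume. It maps $S\times W$ to a convex set of diameter $O(d)$, for which the lattice point error is $O(d^{\phi(n)-1})$.
\end{proof}

\section{Stability: The Problem and Main Results}\label{main}

\subsection{Convex Bodies}

\begin{definition}[Stability Problem]
For $K,L\in\mathcal K$, put
\[
\delta(K,L)=|K\sd L|,\qquad \eps(K,L)=\max_{u\in U}\|X_uK-X_uL\|_1 .
\]
The problem is to estimate the \emph{modulus of stability}
\[
\omega_U(t)=\sup\{\delta(K,L)\mid K,L\in\mathcal K,\ \eps(K,L)\le t\}.
\]
\end{definition}

Our first result applies to every set of directions.

\begin{theorem}\label{general}
There is a $C>0$ such that, for all $K,L\in\mathcal K$ with $\delta=\delta(K,L)>0$,
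\[
\eps(K,L)\gtrsim\delta^2\min\big(\{1\}\cup\{N^2D_N\mid m\le N\le C\delta^{-1/2}\}\big).
\]
\end{theorem}

\begin{theorem}\label{char}
\begin{itemize}
\item[(a)] An estimate $\omega_U(t)\lesssim t^a$ with $a>0$ holds if and only if $U$ is Diophantine. If $D_N\gtrsim N^{-\tau}$ with $\tau\ge2$, one can take $a=2/(\tau+2)$.
\item[(b)] If $U$ is determining and its cross ratios are algebraic, then $\omega_U(t)\lesssim(\log t)^{-2}$ for $0<t\le1/2$.
\item[(c)] For every positive function $\psi$ with $\psi(t)\to0$ as $t\to0$, there is a determining set $U$ of four directions with $\limsup_{t\to0}\omega_U(t)/\psi(t)=\infty$.
\end{itemize}
\end{theorem}

Thus no single rate serves all determining sets. For typical directions, however, the following holds.

\begin{theorem}\label{ae}
Let $m=4$. For Lebesgue almost every value of the cross ratio of $U$, and every $\kappa\in(0,2/5)$, one has $\omega_U(t)\lesssim t^{2/5-\kappa}$.
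\end{theorem}

\begin{remark}
These results also bound the Hausdorff distance $d$ of $K$ and $L$. If $x\in K$ has distance $d$ from $L$, shrinking $K$ towards $x$ by the factor $d/2$ shows that $d^2|K|\le4\delta(K,L)$.
\end{remark}

\subsection{Convex Subsets of Model Sets}

For finite sets $F,F'$, define the $X$-ray error
\[
e=\max_{u\in U}\sum_{\ell\parallel u}|\card(F\cap\ell)-\card(F'\cap\ell)| .
\]

\begin{theorem}\label{model}
Let $F,F'$ be convex subsets of a cyclotomic model set that lie in a common disc of radius $R\ge1$. Then
\[
\card(F\sd F')\le CR^2\,\omega_U\big(C(eR^{-2}+R^{-1/\phi(n)})\big),
\]
where $C$ depends only on the model set.
\end{theorem}

Cross ratios of $\mathcal O_n$-directions are algebraic, so Theorem~\ref{char}(b) gives the following.

\begin{corollary}
For every determining set of $\mathcal O_n$-directions, such as $1$, $1+\zeta_n$, $1+2\zeta_n$, $1+5\zeta_n$, one has
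$\card(F\sd F')\lesssim R^2/\log^2\big(2+R^2/(1+e)\big)$.
\end{corollary}

\begin{remark}
Fix an irrational $x$ such that Theorem~\ref{ae} holds for the directions $1$, $\zeta_n$, $1+\zeta_n$, $1+x\zeta_n$. Replace the last one by $q+p\zeta_n$, where $p/q$ is a convergent of $x$. By Lemma~\ref{elem}(d), these four $\mathcal O_n$-directions satisfy
\[
\card(F\sd F')\lesssim R^2\big(eR^{-2}+R^{-1/\phi(n)}+q^{-2}\big)^{2/5-\kappa},
\]
uniformly in $q$.
\end{remark}

\section{Analysis of the Problem, Proofs and Further Results}\label{proofs}

In proving lower bounds for $\eps=\eps(K,L)$ in terms of $\delta=\delta(K,L)>0$, we may assume by approximation that $K$ and $L$ are polygons, neither having a vertex on the boundary of the other. We may also assume that
\begin{equation}\label{small}
\eps\le c_0\delta^2
\end{equation}
for a sufficiently small constant $c_0>0$, as otherwise there is nothing to prove.

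\subsection{A Stable Decomposition of the Symmetric Difference}

On lines parallel to $u$, the words \emph{upper} and \emph{lower} refer to the orientation given by $u$.

\begin{proposition}\label{decomp}
There are an integer $N$ with $m\le N\lesssim\delta^{-1/2}$ and distinct residues $c_u$, $u\in U$, which generate $\Z/N\Z$ and satisfy $c_{u_4}=0$, with the following property. One can divide $\partial K$ into arcs $\Gamma_j$, numbered counterclockwise, and $\partial L$ into arcs $\Gamma'_j$, numbered clockwise $(j\in\Z/N\Z)$, and choose sets $P_j\subset\conv\Gamma_j$ and $Q_j\subset\conv\Gamma_j'$, such that, for all $u\in U$:
\begin{itemize}
\item[(a)] $|P_j|\asymp|Q_j|\asymp\delta/N$ for all $j$;
\item[(b)] $\sum_j\|X_uP_j-X_uQ_{j-c_u}\|_1\lesssim\eps$;
\item[(c)] for each $j$, there is a line parallel to $u$ on which the upper end of the chord of $K$ lies in $\Gamma_j$ and the lower end of the chord of $L$ lies in $\Gamma'_{j-c_u}$, or the same holds with upper and lower exchanged.
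\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{small}, neither body contains the other. By \eqref{small} and Lemma~\ref{elem}(b), their interiors meet. The crossing points of the boundaries therefore divide $K\sd L$ into a cyclic sequence of \emph{lunes}, alternately \emph{positive} (in $K$) and \emph{negative} (in $L$). Each proper cyclic interval of lunes is separated from the remaining lunes by the line through its two end points. If $a$ is the largest area of a lune, Lemma~\ref{elem}(c) gives $\delta\lesssim a^{2/3}$. Put $\theta=a/4$. Then $\eps/\theta\lesssim c_0$.

\smallskip
\emph{Step 1: Reflections.} Let $\T$ be a circle of length $\delta$, divided into consecutive intervals whose lengths are the areas of the lunes. We identify lunes with these intervals, and write $\chi=\pm1$ for their signs.

Fix $u$, and call a line parallel to $u$ \emph{mixed} if it meets both $K\setminus L$ and $L\setminus K$ in positive length. Such a line meets $K\sd L$ in an upper and a lower segment, which lie in lunes of opposite signs. Shorten the longer segment to the length of the other, and discard the part of $K\sd L$ on lines that are not mixed. The area removed is exactly $\|X_uK-X_uL\|_1\le\eps$.

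Run through the upper segments in order, and back through the lower ones, measuring progress by the area retained. This gives a circle $\T_u$. The lunes are met in their cyclic order, because the half-lines leading from the outer ends of the original segments to infinity are disjoint and run outside $K\cup L$. Hence there is a monotone map $q_u\colon\T\to\T_u$, affine on each interval, with slope $s_u\in[0,1]$ and $\int(1-s_u)\le\eps$. Exchanging upper and lower segments is a reflection $\rho_u$ of $\T_u$ that reverses signs. For unions $A,B$ of lunes,
\begin{equation}\label{match}
\|X_uA-X_uB\|_1\le|\rho_uq_uA\sd q_uB|+\int_A(1-s_u)+\int_B(1-s_u).
\end{equation}

\emph{Step 2: Grouping the lunes.} For a finite union $E$ of arcs of a circle, taken modulo finite sets, let $\nu(E)$ be half the number of its boundary points. For a function $g$ that is constant on each interval, consider
\[
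\mathcal J_g(E)=\int_Eg-\theta\,\nu(E).
\]
Moving boundary points shows that the maximum is attained at a union of intervals, and we consider only such maximizers. One has $\nu(E\cup\tilde E)+\nu(E\cap\tilde E)\le\nu(E)+\nu(\tilde E)$. So, if $g\le\tilde g$ and $E$ maximizes $\mathcal J_g$, then, for every $\tilde E$,
\[
\mathcal J_{\tilde g}(E\cup\tilde E)-\mathcal J_{\tilde g}(\tilde E)\ge\mathcal J_g(E)-\mathcal J_g(E\cap\tilde E)\ge0 .
\]
Thus there is a largest maximizer, and it increases with $g$.

For $t\in[1/4,1/2]$, let $E^\pm$ and $E_u^\pm$ be the largest maximizers for $g=\pm\chi-t$ on $\T$ and on $\T_u$, respectively. Since $g$ does not vanish, their boundary points are sign changes of $\chi$, and they depend only on the signed circle. Therefore $\rho_uE_u^+=E_u^-$.

Fix $u$ and a sign, and write $E=E^\pm$. Let $E'$ and $\tilde E$ be the largest maximizers on $\T$ for $s_ug$ and for $\tilde g=g+2(1-s_u)$. The map $q_u$ does not increase $\nu$, and every union of intervals of $\T_u$ has a lift with the same value of $\nu$. Hence $q_uE'=E_u^\pm$. Since $g\le\tilde g$ and $s_ug\le\tilde g$, both $E$ and $E'$ lie in $\tilde E$.

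The three maximum values are continuous, piecewise affine functions of $t$. They differ by $O(\eps)$, and their derivatives are $-|E|$, $-\int_{E'}s_u$ and $-|\tilde E|$. Integration gives
\[
\int_{1/4}^{1/2}|E\sd E'|\,dt\le\int_{1/4}^{1/2}\Big(2|\tilde E|-|E|-\int_{E'}s_u\Big)dt\lesssim\eps .
\]
Consequently, we can fix $t$ such that
\begin{equation}\label{groups}
|\rho_uq_uE^+\sd q_uE^-|\lesssim\eps\qquad\text{for all }u\in U .
\end{equation}

\emph{Step 3: Division points.} For the appropriate sign, the largest lune has $\mathcal J_g\ge a/2-\theta>0$. So $E^+$ and $E^-$ are not both empty. Neither is all of $\T$, since $\mathcal J_g(\T)\le\eps-\delta/4<0$. Every arc and every gap of $E^\pm$ has length at least $2\theta/3$, as otherwise deleting or filling it would increase $\mathcal J_g$.

As $\eps/\theta$ is small, \eqref{groups} now shows that $E^+$ and $E^-$ have the same number $N\ge1$ of arcs. It also shows that the end points of $\rho_uq_uE^+$ and of $q_uE^-$ correspond in order, the distances between corresponding points having sum $O(\eps)$. Divide $\T$ at the initial points of the arcs of $E^+$ into arcs $I_j$, numbered counterclockwise. Divide it also at the terminal points of the arcs of $E^-$ into arcs $J_j$, numbered clockwise. There are then residues $c_u$ with
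\begin{equation}\label{arcs}
\sum_j|\rho_uq_uI_j\sd q_uJ_{j-c_u}|\lesssim\eps .
\end{equation}
Renumber so that $c_{u_4}=0$. If $N$ and the $c_u$ have greatest common divisor $d$, keep only the division points with index divisible by $d$, and divide $N$ and the $c_u$ by $d$. The estimates persist, and the $c_u$ now generate $\Z/N\Z$.

Let $\Gamma_j\subset\partial K$ and $\Gamma_j'\subset\partial L$ be the arcs corresponding to $I_j$ and $J_j$. Let $P_j$ be the union of the positive lunes in $I_j$, and $Q_j$ that of the negative lunes in $J_j$. Then (b) follows from \eqref{match} and \eqref{arcs}. The graph joining each $P_j$ to the $Q_{j-c_u}$ is connected. Summing (b) along simple paths shows that all $2N$ areas are $\delta/(2N)+O(\eps)$. Since $\delta/N\gtrsim\theta$, this proves (a). Further, $\rho_uq_uP_j$ and $q_uQ_{j-c_u}$ overlap, which gives (c). By (a) and Lemma~\ref{elem}(c), $N(\delta/N)^{1/3}\lesssim1$, that is, $N\lesssim\delta^{-1/2}$.

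\smallskip
\emph{Step 4: The $c_u$ are distinct.} Suppose $c_u=c_{u'}$ with $u\ne u'$. Then there are division points $x,y$ such that $\rho_vq_vx$ is within $O(\eps)$ of $q_vy$ for both $v=u$ and $v=u'$. Let $\rho$ be the reflection of $\T$ exchanging $x$ and $y$. As $q_v$ changes lengths by at most $\eps$, the maps $\rho_vq_v$ and $q_v\rho$ differ by $O(\eps)$ everywhere.

The fixed points of $\rho_u$ are sign changes. Hence there is a cyclic interval $H$ of lunes such that $q_uH$ is a half of $\T_u$ which $\rho_u$ maps to the other half. So $\rho H$ agrees with the complement $H^c$ up to measure $O(\eps)$. By \eqref{match}, the $X$-rays of $H$ and $H^c$ differ by $O(\eps)$ in both directions $u$ and $u'$. But $|H|\asymp\delta$, and a line separates $H$ from $H^c$. Lemma~\ref{elem}(b) yields $\delta^2\lesssim\eps$, contrary to \eqref{small}.
\end{proof}

\subsection{The Polygon of Centroids}

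We keep this notation. Put $\gamma_j=\cen P_j$, $\gamma_j'=\cen Q_j$, $c_k=c_{u_k}$ and $z_k=\zeta_N^{c_k}$. Let $w$ be the largest length of an arc $\Gamma_j$ or $\Gamma'_j$.

\begin{proposition}\label{key}
One has $\eps w\gtrsim\delta^2N^2D(z)$.
\end{proposition}

\begin{proof}
Consider the vectors $A=N^{-1}\sum_j\zeta_N^j\gamma_j$ and $B=N^{-1}\sum_j\zeta_N^j\gamma'_j$ in $\mathbb C^2$. By Lemma~\ref{elem}(a) and Proposition~\ref{decomp}, $\sum_j|\pi_u(\gamma_j-\gamma'_{j-c_u})|\lesssim\eps wN/\delta$. Hence $|\pi_{u_k}(A)-z_k\pi_{u_k}(B)|\lesssim\eps w/\delta$ for all $k$. By Lemma~\ref{det}, it suffices to show that $|A|\gtrsim\delta N^2$.

Each proper cyclic interval of the $\gamma_j$ is strictly separated from the others by a line. So the $\gamma_j$ are the vertices of a convex polygon, in this order. Let $x_j$ be the first coordinate of $\gamma_j$. There is a number $\mu$ such that $x_j\ge\mu$ on a cyclic interval of $\lfloor N/2\rfloor$ indices and $x_j\le\mu$ elsewhere. If $j_0\in\frac12\Z$ is the midpoint of this interval, then $f_j=\cos(2\pi(j-j_0)/N)$ is positive on it and negative elsewhere. Therefore
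\[
\frac1N\sum_j|x_j-\mu|\,|f_j|=\frac1N\sum_jx_jf_j\le|A| .
\]
As $|f_j|\gtrsim1$ for all but $N/8$ indices, $|x_j-\mu|\lesssim|A|$ for all but $N/4$ indices. The same holds for the second coordinate. So a disc $S$ of radius $r\lesssim|A|$ contains at least $N/2\ge2$ of the $\gamma_j$. Lemma~\ref{elem}(b) gives $r\gtrsim\delta/N$, which proves the claim for bounded $N$.

Let $2S$ be the concentric disc of radius $2r$, and consider the sets $\conv\Gamma_j$ with $\gamma_j\in S$. By Lemma~\ref{elem}(c), at most $O((r^2N/\delta)^{1/3})$ of them lie in $2S$. None contains $S$, so each of the others has a boundary of length at least $r$ inside $2S$. These boundaries lie on two convex curves, namely $\partial K$ and the polygon of division points. Hence there are only $O(1)$ others. For large $N$, we obtain $r^2\gtrsim\delta N^2$. Since $\delta N^2\lesssim1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
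Apply Proposition~\ref{key}, with $w\le2\pi$ and $D(z)\ge D_N$.
\end{proof}

\subsection{H\"older Stability and Diophantine Approximation}

Let $K_N$ be a regular $N$-gon inscribed in the unit circle, and let $L_N$ be its rotation through $\pi/N$. Then $|K_N\sd L_N|\asymp N^{-2}$. The two polygons are mirror images in $N$ axes. So, if suitably placed, they have equal $X$-rays in all directions whose angle is a multiple of $\pi/N$.

\begin{proof}[Proof of Theorem~\ref{char}]
If $D_N\gtrsim N^{-\tau}$ with $\tau\ge2$, Theorem~\ref{general} gives $\eps\gtrsim\delta^{(\tau+2)/2}$. The converse in (a) follows from the inequality
\begin{equation}\label{lower}
\omega_U(CN^2D_N)\gtrsim N^{-5}.
\end{equation}
To prove it, let $z$ attain $D_N$, and let $v_k$ be the unit vector with angle $\frac12\arg z_k$. The $v_k$ have the same cross ratios as the $z_k$, and these are within $O(N^2D_N)$ of the $\lambda_k$. Let $\Psi$ be a linear map of norm $1$ with $\Psi v_k\parallel u_k$ for $k=1,2,3$. The coefficients of $v_3$ in the basis $v_1,v_2$ have moduli between $1/N$ and $N$, whence $\|\Psi^{-1}\|\lesssim N^3$. Thus $|\Psi K_N\sd\Psi L_N|\gtrsim N^{-5}$. These two bodies have equal $X$-rays in the directions $\Psi v_k$. By the invariance of cross ratios, these make angles $O(N^2D_N)$ with the $u_k$. Now Lemma~\ref{elem}(d) gives \eqref{lower}.

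In (b), a fixed integer multiple of $D_N$ is the modulus of a non-zero algebraic integer of degree $O(N)$ with bounded conjugates. Taking its norm gives $D_N\ge e^{-CN}$. Theorem~\ref{general} then yields $\eps\gtrsim\delta^2\exp(-C\delta^{-1/2})$, as required.

For (c), choose $t_N\to0$ with $\psi(t_N)\le N^{-6}$. Cross ratios of roots of unity are dense in $\R$. So the values of $\lambda_4$ with $D_N<N^{-3}t_N$ for infinitely many $N$ form a dense $G_\delta$-set. Choose a transcendental number in this set, and apply \eqref{lower}.
\end{proof}

\begin{remark}
If the angle of $v$ is within $\varphi$ of a multiple of $\pi/N$, then $\|X_vK_N-X_vL_N\|_1\lesssim\varphi/N$. Indeed, the reflection along $v$ preserves $X_v$ and maps $L_N$ to a rotation of $K_N$ through at most $2\varphi$, while the radial function of $K_N$ has Lipschitz constant $O(1/N)$. Dirichlet's approximation theorem provides $\varphi\lesssim N^{-1-1/m}$ for all directions of $U$ and infinitely many $N$. Hence no finite $U$ gives Lipschitz stability.

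Now let $m=4$. Suppose that, for infinitely many $N$, there are $N$th roots of unity at mutual distances $\gtrsim1$ with $D(z)\le N^{-\tau}$. Then $\|\Psi^{-1}\|\lesssim1$ above, and no H\"older exponent exceeds $2/(\tau+1)$. There are about $N^4$ such quadruples of order at most $N$. One therefore expects every $\tau<4$ to occur for almost all $U$, in which case the exponent $2/5$ is optimal.
\end{remark}

\subsection{The Lengths of the Arcs}

Let $m=4$. To prove Theorem~\ref{ae}, we show that $w$ is not much larger than $1/N$, unless $c=(c_1,c_2,c_3)$ is arithmetically special. Fix a small $\kappa>0$, and put $Y=\lceil N^\kappa\rceil$ and $\alpha=c/N$. On $\Z^3$ we use the maximum norm, and $\|\cdot\|$ denotes the corresponding distance to the nearest integer point.

\begin{definition}
A number $h\in\{Y,Y^2,Y^3,\dots\}$ is \emph{resonant} for $c$ if
\begin{itemize}
\item[(R1)] $\|p\cdot\alpha\|\le Y^2h/N$ for some $p\in\Z^3$ with $0<|p|\le Y$, or
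\item[(R2)] $\|k\alpha\|\le Y^3h/N$ for some integer $k$ with $1\le k\le N/h$.
\end{itemize}
Let $h_0(c)$ be the least resonant number. By (R1), $h_0(c)\le N$.
\end{definition}

\begin{lemma}\label{count}
Let $h$ be non-resonant, and put $s=Y^2h/N$ and $T=\lceil1/(Ys)\rceil$. Then, for all $x\in\R$:
\begin{itemize}
\item[(a)] if $Y/4\le t\lesssim T$, there are $O(t^2/Y)$ points $p\in\Z^3$ with $|p|\le t$ and $\|p\cdot\alpha-x\|\le s/4$;
\item[(b)] there are $O(T^3h/N)$ points $p\in\{1,\dots,T\}^3$ with $\|p\cdot\alpha-x\|\le h/N$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $Ys<1/2$. Taking differences, it suffices to count the points of the lattice $\{(p,p\cdot\alpha+l)\mid p\in\Z^3,\,l\in\Z\}$ in the box $[-2t,2t]^3\times[-\sigma,\sigma]$. Here $\sigma=s/2$ in (a), while $t=T$ and $\sigma=2h/N$ in (b). The dual lattice consists of the vectors $(b-k\alpha,k)$ with $b\in\Z^3$ and $k\in\Z$. Since (R2) fails, $\mu^*\ge\min(t,\,tYs,\,\sigma N/h)$.

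In (b), this is at least $1$, and Lemma~\ref{gon} applies. In (a), if the points span at least three dimensions, Lemma~\ref{gon} gives the bound $O(st^3+t^2/Y)=O(t^2/Y)$. Otherwise, the vectors $p$ lie in a plane. Their mutual distances exceed $Y$ because (R1) fails, so there are $O(1+t^2/Y^2)$ of them.
\end{proof}

\begin{proposition}\label{width}
If $N$ is sufficiently large and $\delta\ge N^{-4}$, then $w\lesssim Y^2/h_0(c)$.
\end{proposition}

\begin{proof}
Let $w(h)$ be the largest total length of $h$ consecutive arcs of either body. We show that every non-resonant $h$ satisfies
\begin{equation}\label{scale}
w(h)\le e^{C\sqrt{\log N}}\big(w(Yh)/Y+1/N\big).
\end{equation}
Applying this at most $1/\kappa$ times, and using $w\le w(Y)$ and $w(h_0)\le2\pi$, then proves the proposition. Let $s$ and $T$ be as in Lemma~\ref{count}, and put $H=\lfloor sN/4\rfloor$ and $M=\lceil\sqrt{\log N}\,\rceil$.

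\smallskip
\emph{Step 1: Distortion.} Let $\xi$ run through the unit tangent vectors along $\Gamma_j\cup\Gamma_{j+1}$, including the intermediate ones at vertices. Put
\[
b_j=\min\Big(\log N,\ \sum_{u\in U}\operatorname{osc}\log|\pi_u(\xi)|\Big),
\]
where the oscillation is infinite if $\pi_u(\xi)$ vanishes somewhere. Define $b_j'$ likewise for $L$. By Lemma~\ref{elem}(c), the tangent turns by $\gtrsim\delta/N\ge N^{-5}$ on every arc. So $|\pi_u(\xi)|\gtrsim N^{-5}$ on all but $O(1)$ arcs. As $|\pi_u(\xi)|$ has four intervals of monotonicity,
\begin{equation}\label{var}
\sum_j(b_j+b_j')\lesssim\log N .
\end{equation}
Put $\beta(j)=\sum_{|k|\le H}(b_{j+k}+b'_{j+k})$, and call $j$ \emph{good} if $\beta(j)<\log N$. Define
\[
x^u_j=|\pi_u(\gamma_{j+1}-\gamma_j)|,\qquad
Z^u_h(j)=\sum_{k\in\Z}2^{-|k|/h}x^u_{j+k},\qquad
R^u(j)=\frac{Z^u_h(j)}{Z^u_{Yh}(j)},
\]
and let $v^u_j=|\pi_u(\Gamma_j)|$. Primes denote the same quantities for $L$.

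Let $j$ be good. Then each $\pi_u$ is monotone along the arcs with indices within $H$ of $j$. In particular, $x_j^u\gtrsim N^{-5}$ by Lemma~\ref{elem}(b). The terms with $|k|>H/2$ contribute $O(N2^{-Y/9})$ to $Z^u_h(j)$ and $Z^u_{Yh}(j)$, which is a fraction $O(N^{-2})$. In the remaining range, $\gamma_{k+1}-\gamma_k$ is a non-negative combination of tangent vectors along $\Gamma_k\cup\Gamma_{k+1}$. So $x_k^u/x_k^{u'}$ varies there by a factor of at most $e^{\beta(j)}$, and
\begin{equation}\label{turn}
|\log R^u(j)-\log R^{u'}(j)|\le\beta(j)+O(1/N).
\end{equation}
The same holds for $R'$.

In this range, monotonicity also gives $v_k^u\le x^u_{k-1}+x^u_k$. By \eqref{small}, $\eps N/\delta\lesssim1/N$. Hence Lemma~\ref{elem}(a) and Proposition~\ref{decomp} show that
\[
|x_k^u-x'^u_{k-c_u}|\lesssim N^{-1}\big(v^u_k+v^u_{k+1}+v'^u_{k-c_u}+v'^u_{k+1-c_u}\big).
\]
Summing with the weights in $Z_h$ and $Z_{Yh}$, we find that
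\begin{equation}\label{jump}
|\log R^u(j)-\log R'^u(j-c_u)|\lesssim1/N\qquad\text{if $j$ and $j-c_u$ are good.}
\end{equation}
Write $R=R^{u_4}$, let $a\in\{1,2,3\}$, and suppose that $j$ and $j+c_a$ are good. Recall that $c_4=0$. Comparing $R(j)$, $R'^{u_4}(j)$, $R'^{u_a}(j)$, $R^{u_a}(j+c_a)$ and $R(j+c_a)$ in turn by \eqref{turn} and \eqref{jump}, we get
\begin{equation}\label{step}
|\log R(j)-\log R(j+c_a)|\le\beta(j)+\beta(j+c_a)+O(1/N).
\end{equation}

\emph{Step 2: Starting points.} Let $\ell(j,r)$ be the length of $\Gamma_{j-r}\cup\dots\cup\Gamma_{j+r}$, where $r\le2h$, and define $\ell'$ likewise. Of any two directions in $U$, at least one, say $u$, satisfies
\begin{equation}\label{long}
\ell(j,r)\lesssim\ell'(j-c_u,r+1)+1/N .
\end{equation}
To see this, choose $u$ such that the variation of $\pi_u$ along this arc is $\gtrsim\ell(j,r)$. Take the lines of Proposition~\ref{decomp}(c) for the indices $j\pm(r+1)$. They delimit corresponding arcs of $\partial K$ and $\partial L$, along which the variations of $\pi_u$ differ by at most $4d$. Here $d$ is the Hausdorff distance of $\pi_u(K)$ and $\pi_u(L)$. Shrinking the protruding body towards its extreme point shows that $d^2\min(|K|,|L|)\lesssim\eps$. Thus $d\lesssim\sqrt{\eps/\delta}\lesssim1/N$, which proves \eqref{long}. The same holds with the bodies exchanged and $c_u$ replaced by $-c_u$.

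Start where $w(h)$ is attained, passing first to $K$ if necessary, and let $j_0$ be the resulting index. Now pass $M$ times to $L$ by one of $u_3,u_4$, and back to $K$ by one of $u_1,u_2$. We obtain points $y_1,\dots,y_M\in\Z^3$ with $|y_l|\le l$, the first two coordinates of $y_l$ having sum $l$. The indices $j_l=j_0+y_l\cdot c$ satisfy
\[
w(h)\le C^M\big(\ell(j_l,2h)+1/N\big).
\]
If $j_l$ is good, then $\ell(j_l,2h)\lesssim\sum_u\sum_{|k|\le2h}v^u_{j_l+k}\lesssim\sum_uZ_h^u(j_l)$. Also, $Z^u_{Yh}\lesssim w(Yh)$ everywhere. By \eqref{turn}, it therefore suffices to find an $l$ with
\begin{equation}\label{goal}
\beta(j_l)\lesssim M\qquad\text{and}\qquad R(j_l)\le e^{CM}/Y .
\end{equation}

\emph{Step 3: A random path.} Choose $l\in\{1,\dots,M\}$ and $y\in\{1,\dots,T\}^3$ uniformly and independently. Join $y_l$ to $y_l+y$ by a monotone lattice path that stays within bounded distance of the segment. Give each point $p$ of the path the index $j_0+p\cdot c$. For fixed $l$, the path visits a given $p$ with probability $O((1+|p-y_l|)^{-2})$, since $y$ must lie in a cone of the corresponding aperture.

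Fix $k\in\Z/N\Z$, and consider the points $p$ whose index is within $H$ of $k$. Since (R1) fails, at most one of them has $|p|\le Y/4$. As $|y_l-y_{l'}|\ge|l-l'|/2$, this point is visited with probability $O(1/M)$. By Lemma~\ref{count}(a), each dyadic range of larger $|p|$ receives $O(1/Y)$ visits on average. So the expected number of visits is $O(1/M+(\log N)/Y)=O(1/M)$. By \eqref{var}, the sum of $\beta$ along the path has expectation $O(M)$.

Next, we estimate $R$ at the last index $j$ of the path. Split $\Z/N\Z$ into blocks of between $Yh$ and $2Yh$ consecutive indices. Write $x_k=x_k^{u_4}$, and let $S_k$ be the sum of the $x_i$ over the block containing $k$. Then $Z^{u_4}_{Yh}(j)\ge\frac14\,2^{-|k|/(Yh)}S_{j+k}$ for all $k\in\Z$, whence
\[
R(j)\le4\sum_{k\in\Z}2^{-|k|/(2h)}\,x_{j+k}/S_{j+k}.
\]
By Lemma~\ref{count}(b), $j$ falls among any $h$ consecutive indices with probability $O(h/N)$. So the expectation of $R(j)$ is $\lesssim(h/N)\sum_{k\in\Z/N\Z}x_k/S_k\le1/Y$.

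By Markov's inequality, some path has $\sum\beta\lesssim M$ and ends at an index with $R\lesssim1/Y$. For large $N$, all its indices are good. It has at most $3T\lesssim N$ steps, so summing \eqref{step} along it gives \eqref{goal}. This proves \eqref{scale}.
\end{proof}

\subsection{Almost All Directions}

Call $c\in(\Z/N\Z)^3$ \emph{admissible} if $c_1,c_2,c_3,0$ are distinct and generate $\Z/N\Z$. The next result shows that the loss in Proposition~\ref{width} is offset by the rarity of resonances.

\begin{proposition}\label{bc}
For almost every $\lambda_4\in\R$, all $N$ and all admissible $c$, one has $D(z)\gtrsim N^{-3}Y^{-9}/h_0(c)$.
\end{proposition}

\begin{proof}
Restrict $\lambda_4$ to a bounded interval. Write $D(z)=|A_1-\lambda_4A_2|$, and put $G(c)=\max(|A_1|,|A_2|)$. The set of $\lambda_4$ with $D(z)\le t$ has measure $O(t/G(c))$. Moreover, $D(z)>0$ for transcendental $\lambda_4$. By the Borel--Cantelli lemma, it suffices to prove that
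\begin{equation}\label{sum}
\sum_{c\text{ admissible}}\frac1{G(c)\,h_0(c)}\lesssim N^2Y^8 .
\end{equation}

The residues $c_1,c_2,c_3,0$ cut $\Z/N\Z$ into four gaps. Omit a longest one, and let $g_1,g_2,g_3$ be the lengths of the others, in order. Put $x=g_1+g_2$ and $y=g_2+g_3$. Reversing the order if necessary, we have $g_2<x\le y\le2N/3$. The numbers $|A_1|$, $|A_2|$ and $|A_1-A_2|$ are the products of the distances in the three pairings of the $z_k$. Hence $G(c)\gtrsim xy/N^2$. Modulo $N$, the triple $(g_2,x,y)$ is the image of $c$ under one of a fixed finite list of unimodular matrices. So (R1) and (R2) transfer to this triple, up to constant factors.

Fix the matrix, a number $h$, and dyadic ranges $x\asymp X$ and $y\asymp X'$. We claim that $h$ is resonant for $O(Y^7hXX')$ of the corresponding $c$. Summing over $h$, $X$ and $X'$ then gives \eqref{sum}. There are $O(X^2X')$ triples in all, so we may assume that $h\le X$.

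In case (R1), there are $O(Y^3)$ non-zero linear forms, with coefficients $O(Y)$. For each, select a variable with non-zero coefficient. The other two can be chosen in $O(XX')$ ways, and the selected one then in $O(Y^3h)$ ways.

In case (R2), the positive integer $kx\lesssim XN/h$ is within $O(Y^3h)$ of a multiple of $N$. This leaves $O(Y^3X)$ values, each with $O(Y)$ divisors. So there are $O(Y^4XX')$ choices for $(k,x,y)$. As $kg_2$ is also within $O(Y^3h)$ of a multiple of $N$, there remain $O(Y^3h+\gcd(k,N))$ choices for $g_2$. Finally, $kc\ne0$ because $c$ is admissible and $k<N$. Thus $\gcd(k,N)\le N\|k\alpha\|\le Y^3h$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ae}]
Let $\lambda_4$ satisfy Proposition~\ref{bc} for a sequence of values of $\kappa$ tending to $0$. By Proposition~\ref{key},
\[
\eps\gtrsim\frac{\delta^2}{NY^9\,w\,h_0(c)} .
\]
If $N$ is large and $\delta\ge N^{-4}$, Proposition~\ref{width} gives $\eps\gtrsim\delta^2N^{-1}Y^{-11}$, where $N\lesssim\delta^{-1/2}$. Otherwise $N\lesssim\delta^{-1/4}$, and the trivial bound $w\,h_0(c)\lesssim N$ gives $\eps\gtrsim\delta^2N^{-2}Y^{-9}$. In both cases, $\eps\gtrsim\delta^{5/2+6\kappa}$. Since $\kappa$ is arbitrarily small, the theorem follows.
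\end{proof}

\subsection{Passage to Model Sets}

\begin{proof}[Proof of Theorem~\ref{model}]
Put $K=\conv F$ and $L=\conv F'$. Given $u$, tile the plane by half-open squares of side $b=\sqrt R$, arranged in strips parallel to $u$. Only $O(R/b)$ squares meet $\partial K$. By Lemma~\ref{squares}, summing over the strips $S$,
\[
\sum_S\big|\card(F\cap S)-\varrho|K\cap S|\big|\lesssim R^2b^{-2/\phi(n)}+Rb\lesssim R^{2-1/\phi(n)} .
\]
The function $X_uK$ has total variation at most $4R$. So it differs from its averages over the strips by $O(Rb)$ in $L^1$. The same holds for $L$, and therefore
\[
\varrho\|X_uK-X_uL\|_1\le e+O(R^{2-1/\phi(n)}).
\]
Since $F\sd F'=\varLambda\cap(K\sd L)$, counting by squares also gives
\[
\card(F\sd F')\le\varrho|K\sd L|+O(R^{2-1/\phi(n)}).
\]
Now rescale by $1/R$. The last error term is absorbed, because nested bodies show that $\omega_U(t)\ge\min(t,\pi)$.
\end{proof}

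\begin{remark}
This proof uses only the numbers of points in strips of width $\sqrt R$. The estimates thus remain valid for measurements that cannot resolve individual lines of atoms.
\end{remark}

\end{document}
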